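\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\C}{{\bf C}}
\newcommand{\SL}{\mathrm{SL}}

\title{A short proof of the divisibility condition\\
for systems of parameters of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the divisibility condition of Brouwer, Draisma
and Popoviciu on the degrees of a homogeneous system of parameters for
the invariants of a binary form. In one family of cases their bound is
too large by one. We correct it, and show that the corrected condition
is sufficient when all degrees are large.
\end{abstract}

\section{Systems of parameters and their degrees}

Fix $n \ge 3$. Let $V_n$ be the space of complex binary forms of degree
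$n$, and let $I=\bigoplus_d I_d$ be the ring of $\SL(2,\C)$-invariant
polynomials on $V_n$. It has dimension $n-2$. A {\em homogeneous system
of parameters} (hsop) consists of $n-2$ homogeneous invariants of
positive degree that generate a subalgebra over which $I$ is a finite
module.

The main theorem of Brouwer, Draisma and Popoviciu
\cite[Theorem 3.4]{BDP} says that for every $t>1$ a hsop has at least
$\lfloor (n-1)/t \rfloor$ degrees divisible by $t$, and even by $2t$ when
$n$ is odd. For $n \equiv 2 \pmod 4$ it also gives $n/2$ even degrees.

As stated, that theorem is not quite true. Call the pair $(n,t)$
{\em exceptional} if
\[
4 \mid n \quad\mbox{and}\quad t \mbox{ is an even divisor of } n-2
\mbox{ with } t>2 .
\]
The smallest such pair is $(8,6)$. In Section~\ref{sec:div} we prove the
theorem for all other pairs, and prove it with the bound lowered by one
for the exceptional pairs. Nothing more can be proved: the original bound
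fails for every exceptional pair (Proposition~\ref{counter}). We deduce
this from a converse for large degrees (Theorem~\ref{converse}), which
also settles \cite[Conjecture 3.5]{BDP}.

The corrected bounds are implicit in earlier work of Derksen \cite{De}.
He develops a theory of universal denominators of Hilbert series, and
shows that for binary forms the universal denominator is the polynomial
proposed by Dixmier \cite{Di}. The bounds follow by combining
Theorem~1.10 and \S6 of \cite{De}. The argument in \cite{BDP} restricts
the invariants to a subspace $U$ of $V_n$ and finds the dimension of the
image of $U$ in the quotient, using closed orbits, stabilisers and a Lie
algebra calculation.

We use the same subspaces $U$, but do not compute their images or look at
any $\SL(2,\C)$-orbit. We only note that the nullforms in $U$ make up two
complementary subspaces, and that it takes $\dim U-1$ equations to define
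their union. The whole proof is in Section~\ref{sec:div}. The later
sections serve to show that the result is best possible.

\section{Nullforms and weights}

A {\em nullform} is a form at which every homogeneous invariant of
positive degree vanishes. We need the following classical result.

\begin{Proposition}[Hilbert \cite{Hi}]\label{hilbert}
A nonzero form in $V_n$ is a nullform if and only if it has a root of
multiplicity greater than $n/2$. Homogeneous invariants
$h_1,\ldots,h_{n-2}$ of positive degree are a hsop if and only if all
their common zeros are nullforms.
\end{Proposition}

We also use the dimension theorem: if $r$ regular functions on an
irreducible affine variety $M$ have exactly one common zero, then
$r \ge \dim M$.

Call the integers $-n,-n+2,\ldots,n$ {\em weights}, and index the
coefficients of a form by them:
\[
f=\sum_w a_w\, x^{(n+w)/2}y^{(n-w)/2}.
\]
The substitution $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ multiplies $a_w$
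by $\lambda^w$. So every monomial $a_{w_1}\cdots a_{w_d}$ that occurs in
an invariant satisfies
\begin{equation}\label{weight}
w_1+\cdots+w_d=0 .
\end{equation}
For odd $n$ all weights are odd, so that $d$ is even.

\section{The divisibility condition}\label{sec:div}

\begin{Lemma}\label{key}
Let $t \ge 2$, $K \ge 1$ and $m$ be integers with $Kt \le m \le n$,
$m \equiv n \pmod 2$ and $2t \nmid m$. Then every hsop has at least $K$
elements whose degree $d$ satisfies $2t \mid md$.
\end{Lemma}
\Proof
Let $W$ be the set of weights congruent to $m$ modulo $2t$. It contains
$m,m-2t,\ldots,m-2Kt$, and does not contain $0$. It has elements of both
signs: if two of its elements have the same sign, then $2t<n$, so that $W$
meets both $(-2t,0)$ and $(0,2t)$.

Let $U$ be the space of forms with $a_w=0$ for $w\notin W$, and let
$h_1,\ldots,h_r$ be the elements of the hsop that are not identically zero
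on $U$. By (\ref{weight}) their degrees $d$ satisfy
$md\equiv 0 \pmod{2t}$. We must show that $r \ge K$.

A form $f\in U$ that has nonzero coefficients of both positive and
negative weight is not a nullform. Indeed, its factors $x$ and $y$ have
multiplicity less than $n/2$. And $f$ is a monomial times a form in
$x^t,y^t$, so any other root is one of $t$ distinct roots of equal
multiplicity, and this multiplicity is at most $n/t\le n/2$.

Now, for $w \in W$, substitute $a_w=u_w^{\,w}$ if $w>0$ and
$a_w=v_w^{\,-w}$ if $w<0$. By (\ref{weight}) each monomial of $h_i|_U$
gets the same positive degree in the vector $u$ as in the vector $v$, and
so becomes a product of entries of the matrix $uv^\top$. Thus
$h_1,\ldots,h_r$ become regular functions on the variety $M$ of matrices
of rank at most one, which is irreducible of dimension $|W|-1$. They
vanish at the zero matrix. They have no other common zero, since for
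$u\ne0$ and $v\ne0$ the corresponding form is not a nullform.
Hence $r\ge |W|-1\ge K$.
\qed

\begin{Theorem}\label{main}
Let $t\ge2$ and put $N=\lfloor (n-1)/t\rfloor$. The degrees of every hsop
satisfy the following conditions.

(i) For odd $n$, all of them are even, and at least $N$ are multiples
of $2t$.

(ii) For even $n$, at least $N$ are multiples of $t$, except that $N$ is
to be replaced by $N-1$ if $(n,t)$ is exceptional. For
$n\equiv2 \pmod 4$, at least $n/2$ are even.
\end{Theorem}
\Proof
We choose $K$ and $m$ in Lemma~\ref{key}. When $K=0$ there is nothing to
prove.

(i) Take $K=N$, and let $m$ be the odd one of $Nt+1$, $Nt+2$. Then
$m\le n$, and $m$ is coprime to $2t$.

(ii) Here we need an even $m$ with $m/2$ coprime to $t$.
For $t=2$, let $K$ be the odd one of $n/2-1$, $n/2$, and take $m=2K$.
This also gives the last assertion.
For odd $t$, take $K=N$, and let $m$ be the even one of $Nt+1$, $Nt+2$.
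For even $t>2$, let $m$ be the one of $Kt+2$, $Kt+4$ that is $2$ modulo
$4$. With $K=N$ we have $m\le n$ unless $n=Nt+2$ and $4\mid n$. That is
the exceptional case, and there we take $K=N-1$.
\qed

\medskip
Some credit is due for the ingredients. The space $U$ and the congruence
$2t \mid md$ come from \cite[\S3]{BDP}, and residue classes are chosen in
a similar way in \cite[\S5]{De}. The last paragraph of the proof of
Lemma~\ref{key} is an elementary case of a known fact, namely that two
nonzero complementary subspaces of $U$ cannot together be the zero set of
fewer than $\dim U-1$ homogeneous polynomials. In general this follows
from the connectedness theorem for intersections of hypersurfaces in
projective space (see \cite{FL}), or from \cite[Theorem 1.1]{JPSW} applied
to a one-dimensional torus.

\section{Large degrees}

Let $X$ be the affine variety with coordinate ring $I$, let
$\pi:V_n\to X$ be the quotient map, and put $o=\pi(0)$. Every fibre of
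$\pi$ contains exactly one closed orbit \cite[Chapter 1, \S2]{MFK}.

Fix finitely many homogeneous generators of $I$. For $p\ne o$, let $e(p)$
be the greatest common divisor of the degrees of the generators that are
nonzero at $p$. The sets $X_e=\{p \ne o \mid e(p)=e\}$ are constructible,
and only finitely many are nonempty. The degrees $d$ for which some element
of $I_d$ is nonzero at $p$ form the monoid generated by the degrees just
mentioned. Only finitely many monoids occur, so there is a $D \ge 1$ such
that for all $d\ge D$ and all $p \ne o$
\begin{equation}\label{large}
\mbox{some element of $I_d$ is nonzero at $p$}
\iff e(p)\mid d .
\end{equation}

The next lemma is essentially contained in \cite{De}. We include a proof,
whose reduction to diagonal matrices is that of \cite[\S3]{De}.

\begin{Lemma}\label{strata}
Let $d_1,\ldots,d_{n-2}$ satisfy the conditions of Theorem~\ref{main} for
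all $t \ge 2$, and let $c_e$ be the number of $i$ with $e \mid d_i$. Then
$\dim X_e\le c_e$.
\end{Lemma}
\Proof
Assume that $X_e$ is nonempty. Put $t=e$ if $n$ is even. If $n$ is odd,
then $e$ is even, and we put $t=e/2$. For $t=1$ we have $c_e=n-2=\dim X$.
So let $t\ge2$, put $N=\lfloor (n-1)/t\rfloor$, and let $\zeta$ be a
primitive $e$-th root of unity.

Take $p\in X_e$, and a form $f$ with closed orbit such that $\pi(f)=p$.
The form $\zeta f$ has the same invariants as $f$, and its orbit is closed
too. Hence $gf=\zeta f$ for some $g\in\SL(2,\C)$, and the same equation
holds for the semisimple part of $g$. After moving $f$ in its orbit we may
therefore assume that $g$ is diagonal. Then the weights of the nonzero
coefficients of $f$ lie in $W=\{w \mid \lambda^w=\zeta\}$ for some
$\lambda \in \C^*$.

Only finitely many sets $W$ of weights exist. Since $0\notin W$, the
diagonal torus has one-dimensional orbits on the nonzero forms supported
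on $W$. So the image of these forms in $X$ has dimension at most
$K:=|W|-1$, and it suffices to show that $K\le c_e$.

Let $s$ be the order of $\mu=\lambda^2$. For $w\in W$, the number
$\zeta=\mu^{w/2}$ ($n$ even) or $\zeta^2=\mu^w$ ($n$ odd) has order $t$.
Hence $t\mid s$. As $W$ is an arithmetic progression in $[-n,n]$ with
difference $2s$, we get $Kt\le Ks\le n$.

Suppose that $Kt=n$. Then $s=t$ and $\pm n\in W$, so that $\zeta^2=1$.
This forces $n$ to be even, $t=2$ and $\mu=\zeta=-1$. From
$\mu^{n/2}=\zeta$ we see that $n\equiv2\pmod 4$, and $K=n/2\le c_2$.

Otherwise $K\le N$, and we are done unless $(n,t)$ is exceptional and
$K=N$. In that case $Ns\le n=Nt+2$ gives $s=t$. Now $\mu$ and $\mu^{w/2}$
have the same order $t$, so $w/2$ is coprime to $t$ for every $w\in W$.
But the extreme elements of $W$ differ by $2n-4$, so $W$ contains one of
$n$, $-n$, $n-2$. This is impossible, because $n/2$ and $t$ are both even,
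and $(n-2)/2$ is a multiple of $t/2>1$.
\qed

\medskip
The converse of Theorem~\ref{main} now follows by a standard dimension
count, in the spirit of Dixmier's criterion (see \cite{Di} and
\cite[\S5]{BDP}).

\begin{Theorem}\label{converse}
Integers $d_1,\ldots,d_{n-2}\ge D$ are the degrees of a hsop if and only
if they satisfy the conditions of Theorem~\ref{main} for all $t \ge 2$.
\end{Theorem}
\Proof
Assume the conditions. Put $A=I_{d_1}\times\cdots\times I_{d_{n-2}}$, and
let $Z$ be the set of pairs $(p,h)$ with $p \in X\setminus\{o\}$, $h\in A$
and $h_i(p)=0$ for all $i$. By (\ref{large}) the fibre of $Z$ over a point
of $X_e$ is a subspace of $A$ of codimension $c_e$. Lemma~\ref{strata}
gives $\dim Z\le\dim A$.

If $(\pi(f),h)\in Z$, then $(\pi(zf),h)\in Z$ for all $z\in\C^*$. So every
nonempty fibre of the projection $Z\to A$ has positive dimension, and the
projection is not onto. Any $h$ outside its image is a hsop by
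Proposition~\ref{hilbert}.
\qed

\medskip
The conditions of \cite[Theorem 3.4]{BDP} imply those of
Theorem~\ref{main}, so this proves \cite[Conjecture 3.5]{BDP}.

\section{The exceptional pairs}

\begin{Proposition}\label{counter}
Let $4\mid n$, $n\ge8$, and let $q>\max(n,D)$ be a prime. There is a hsop
whose degrees are $q$ times
\[
2,\ 3,\ \ldots,\ n-3,\ \ (n-2)/2,\ \ 2(n-1).
\]
Whenever $(n,t)$ is exceptional, exactly $\lfloor (n-1)/t\rfloor-1$ of
these degrees are multiples of $t$.
\end{Proposition}
\Proof
Only $2 \le t<n$ matters, and for such $t$ the factor $q$ does not affect
divisibility. The sequence $2,3,\ldots,n-1$ has $\lfloor (n-1)/t\rfloor$
multiples of $t$. Replacing $n-2$ by its half, which is odd, loses one of
them precisely when $t$ is an even divisor of $n-2$. Doubling $n-1$ loses
none. Since $\gcd(n-2,2(n-1))=2$, it makes up for the loss when $t=2$, and
does not when $(n,t)$ is exceptional. Now apply Theorem~\ref{converse}.
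\qed

\medskip\noindent
{\bf Example}~
For every large prime $q$ the octavic has a hsop with degrees
$2q$, $3q$, $3q$, $4q$, $5q$, $14q$, and none of these is a multiple of
$6$. This agrees with Shioda's Poincar\'e series \cite{Sh}
\[
(1+z^8+z^9+z^{10}+z^{18})\Big/\prod_{d=2}^7(1-z^d),
\]
whose numerator vanishes at the primitive sixth roots of unity, so that
there is no pole there. The classification for $n=8$ in \cite[\S6.6]{BDP}
requires a multiple of $6$, and hence misses some sequences. We do not
redo it here.

\medskip
The slip in \cite{BDP} is in the proof of part (ii) of Theorem~3.4. With
$n=at+b$, it passes from $\gcd(n-2i,2t)>2$ to $\gcd(b-2i,2t)>2$, and this
can fail when $a$ is odd. For $(n,t)=(8,6)$ the preceding Lemma~3.3 of
that paper has $j=3$, and gives only the bound $\lfloor 5/6\rfloor=0$.

\end{document}
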